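# A short proof of the hyperbolic limit shape for conditioned random convex chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marckert and Morin studied uniform points in a triangle, conditioned on a prescribed fraction of them being vertices of the convex chain joining two corners. They found the exponential rate of this event, proved that the chain converges to a hyperbola, and characterised the hyperbola variationally. We derive all three results from one elementary inequality between area and Lorentzian length. The inequality reduces the problem to the law of large numbers for independent edge vectors. The proof also covers the two degenerate regimes and gives exponential concentration around the limit curve.

## 1. Introduction

Let $T$ be the triangle of area $1$ with vertices $0=(0,0)$, $B=(2,0)$ and $(1,1)$. Let $U_1,\dots,U_{n+m}$ be independent uniform points of $T$. Write $Q_{n,m}$ for the probability that exactly $n$ of them are vertices of $\operatorname{conv}\{0,B,U_1,\dots,U_{n+m}\}$, and $\mathbb P_{n,m}$ for the law conditioned on this event.

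On this event, list the vertices from left to right as $0=V_0,V_1,\dots,V_{n+1}=B$. Let $\Gamma:[0,1]\to T$ be the piecewise linear path with $\Gamma(j/(n+1))=V_j$.

For $0<\lambda<\infty$, define $r>0$ by
$$\frac{\sinh 2r}{2r}=1+\lambda,$$
and define an arc of hyperbola from $0$ to $B$ by
$$\gamma(t)=\Big(1+\frac{\sinh\theta}{\sinh r},\ \frac{\cosh r\,(\cosh r-\cosh\theta)}{\sinh^2 r}\Big),\qquad \theta=r(2t-1),\quad 0\le t\le 1 .$$
Put $\beta_\lambda=\log\big(2e^2r^2(\coth r)^{2(1+\lambda)}\big)$. For $\lambda=0$ we use the limiting values $\gamma(t)=(2t,\,2t(1-t))$ and $\beta_0=\log(2e^2)$.

Let $\mathcal F$ be the set of concave functions on $[0,2]$ whose graph lies in $T$. These functions are $1$-Lipschitz and vanish at both ends. The area and the affine length of $F\in\mathcal F$ are
$$A(F)=\int_0^2F\,dx,\qquad L(F)=\int_0^2|F''|^{1/3}\,dx,$$
where $F''$ is the almost everywhere second derivative. Let $H\in\mathcal F$ be the function whose graph is $\gamma$.

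**Theorem.** *Let $n\to\infty$ and $m/n\to\lambda\in[0,\infty]$.*

**(a)** *If $\lambda<\infty$, then $n^{-1}(\log Q_{n,m}+2n\log n)\to\beta_\lambda$.*

**(b)** *If $\lambda<\infty$, then for every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,*
$$\mathbb P_{n,m}\big(\|\Gamma-\gamma\|_\infty>\varepsilon\big)\le e^{-cn}.$$

**(c)** *If $\lambda=\infty$, then under $\mathbb P_{n,m}$ the set $\operatorname{conv}\{U_1,\dots,U_{n+m}\}$ converges in probability to $T$ in the Hausdorff distance.*

**(d)** *If $0<\lambda<\infty$, then $H$ is the unique maximiser of $A(F)^\lambda L(F)^3$ over $\mathcal F$.*

### Previous work

For $m=0$, Bárány, Rote, Steiger and Zhang [1] computed $Q_{n,0}$ and proved the parabolic limit shape. Bates and Sen [2] treat $m=0$ for non-uniform densities, with exponential concentration. Buchta [6] expressed $Q_{n,m}$ as a sum over compositions, and its generating functions are studied in [3, 8].

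The theorem above is due to Marckert and Morin [9, Theorems 1.2, 1.3, 1.4 and 1.11]. They prove (b) as convergence in probability. For $0<\lambda<\infty$ they take $m=\lfloor\lambda n\rfloor$, remarking that $m/n\to\lambda$ would suffice. Their paths run from $B$ to $0$, which replaces $t$ by $1-t$.

Theirs is the only proof I know of. It starts from Buchta's formula. The lower bound in (a) uses an inhomogeneous tilting and a local limit theorem. The upper bound takes nine steps, including discretisation, compactness, an Euler–Lagrange equation and a second variation. Part (b) then needs a limit theorem for the random composition and a representation of the vertices by products of beta variables. Part (d) has a separate six-step proof by symmetrisation and dyadic subdivision.

### What is new

The contribution is a proof that uses none of these ingredients. Under $\mathbb P_{n,m}$ a chain has weight $A^m$. We bound this weight, up to normalisation, by $e^{-2(n+1)\ell}$, where $\ell$ is a Lorentzian length, and the bound is tight at $H$. Length is a sum over edges, so the new weight makes the edges independent, apart from the constraint on their sum. This gives (a) and (b) together, including the case $\lambda=0$. The same bound and Hölder's inequality give (d). The exponential estimate in (b) is a by-product.

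Besides calculus, we use only Stirling's formula and the inequalities of Hölder, Chebyshev and Chernoff. The last is needed in this form: if the moment generating function of a real random variable is finite near $0$, then the average of $k$ independent copies misses the mean by a fixed amount with probability exponentially small in $k$.

Several ingredients are borrowed. Building convex chains by sorting edge vectors goes back to Valtr [11] and to [1]. Independent edges with exponential weights are Sinai's method for lattice chains [10]. Direction-dependent weights appear in [4], and length constraints in [7]. That hyperbolas solve Dido's problem in the Lorentz plane is well known (see, for example, [5]), and the Hölder step in Section 6 is standard for affine isoperimetric inequalities. We use no result from these papers.

**Conventions.** Except in the proof of (c), $\lambda<\infty$ is fixed. We put $k=n+1$. Constants in $O(\cdot)$ depend only on $\lambda$. The letter $c$ denotes positive constants depending only on $\lambda$ and $\varepsilon$.

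## 2. The area–length inequality

Let $\mathcal K=\{(x,y):x>0,\ |y|\le x\}$. For $\lambda>0$,
$$\gamma'(t)=\frac{2r}{\sinh r}\,(\cosh\theta,\ -\coth r\,\sinh\theta).$$
The slope of this vector decreases strictly from $1$ to $-1$. So every $z=(x,y)\in\mathcal K$ has unique polar coordinates $z=\rho\,\gamma'(t)$ with $\rho>0$ and $t\in[0,1]$. The radius is
$$\rho(z)=\frac{\sinh r}{2r}\sqrt{x^2-y^2\tanh^2r}. \tag{1}$$

Put $\kappa=r\cosh r/\sinh^3r$. The definition of $r$ reads $\sinh r\cosh r=(1+\lambda)r$, and direct computation gives
$$D:=\det(\gamma'',\gamma')=8r^2\kappa,\qquad a:=A(H)=\lambda\kappa,\qquad (1+\lambda)\kappa=\coth^2r. \tag{2}$$
For the second identity, note that
$$A(H)=\frac{\kappa}{r}\int_{-r}^r(\cosh r-\cosh\theta)\cosh\theta\,d\theta=\frac\kappa r(\sinh r\cosh r-r).$$
For $\lambda=0$ the same definitions give $\rho(z)=x/2$, $D=8$ and $a=2/3$. In both cases $D$ does not depend on $t$, and Lebesgue measure on $\mathcal K$ is
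$$dz=D\rho\,d\rho\,dt. \tag{3}$$

Define the *length* of $F\in\mathcal F$ by
$$\ell(F)=\int_0^2\rho(1,F'(x))\,dx .$$
Since $\rho$ is homogeneous of degree one, the length of a polygonal graph is the sum of $\rho$ over its edge vectors. For the same reason, $\ell(H)=\int_0^1\rho(\gamma'(t))\,dt=1$.

**Lemma 1.** *For every $F\in\mathcal F$,*
$$\lambda\Big(\frac{A(F)}a-1\Big)\le 2\big(1-\ell(F)\big).$$
*If $\lambda>0$, equality holds only for $F=H$.*

*Proof.* If $\lambda=0$, both sides vanish. Otherwise $\varphi(p)=\rho(1,p)$ is strictly concave on $[-1,1]$. At $x=1+\sinh\theta/\sinh r$ we have $H'(x)=-\coth r\tanh\theta$, so
$$\varphi'(H'(x))=\frac{\sinh r}{2r}\tanh r\,\sinh\theta=\frac{x-1}{2\kappa}.$$
Bound $\varphi$ by its tangent line at $H'(x)$ and integrate by parts:
$$\ell(F)-1\le\frac1{2\kappa}\int_0^2(x-1)(F'-H')\,dx=-\frac{A(F)-a}{2\kappa}.$$
This is the claim, since $1/\kappa=\lambda/a$. Equality forces $F'=H'$ almost everywhere, hence $F=H$. ∎

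## 3. The law of the edges

For $v=(v_1,\dots,v_k)\in\mathcal K^k$, let $\Gamma_v$ be the path that starts at $0$ and follows the vectors $v_i$ in order of decreasing slope, spending time $1/k$ on each. Ties are broken by index. Put
$$\ell(v)=\sum_{i=1}^k\rho(v_i),\qquad \Delta(v)=\|\Gamma_v-\gamma\|_\infty+|\ell(v)-1|.$$

Let $\Sigma=\{v\in\mathcal K^k: v_1+\dots+v_k=B\}$. Give it the measure $dv=dv_1\cdots dv_n$, which is invariant under permutations of all $k$ vectors. For $v\in\Sigma$, the path $\Gamma_v$ traces the graph of some $F\in\mathcal F$ with $\ell(F)=\ell(v)$, and we write $A(v)=A(F)$. As $H$ is $1$-Lipschitz, $|F-H|\le2\|\Gamma_v-\gamma\|_\infty$ everywhere. Hence
$$|A(v)-a|\le4\|\Gamma_v-\gamma\|_\infty. \tag{4}$$

For every Borel set $\mathcal E$ of paths,
$$Q_{n,m}\,\mathbb P_{n,m}(\Gamma\in\mathcal E)=\frac1k\binom{n+m}{n}\int_\Sigma \mathbf 1\{\Gamma_v\in\mathcal E\}\,A(v)^m\,dv. \tag{5}$$
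Indeed, there are $(n+m)!/m!$ ways to choose the labels of $V_1,\dots,V_n$. The other $m$ points must fall under the chain, which has probability $A^m$. The substitution $v_i=V_i-V_{i-1}$ has Jacobian $1$ and identifies chains with the elements of $\Sigma$ whose slopes decrease. Finally, the integral over these elements is $1/k!$ times the integral over $\Sigma$.

We will compare two measures on $\Sigma$:
$$\mu(dv)=\big(A(v)/a\big)^m\,dv,\qquad \nu(dv)=e^{2k(1-\ell(v))}\,dv .$$
By (5), the law of $\Gamma$ under $\mathbb P_{n,m}$ is the law of $\Gamma_v$ under $\mu/\mu(\Sigma)$.

## 4. Chains weighted by length

Let $\tau_1,\dots,\tau_k$ be uniform on $[0,1]$, and let $R_1,\dots,R_k$ have density $4\rho e^{-2\rho}$ on $(0,\infty)$, all independent. Note that $\mathbb ER_i=1$. Put
$$\xi_i=\frac1k R_i\,\gamma'(\tau_i).$$
By (3), $\xi_i$ has density $(4k^2/D)e^{-2k\rho(z)}$ on $\mathcal K$. So $\xi=(\xi_1,\dots,\xi_k)$ has density
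$$Z^{-1}e^{2k(1-\ell(w))}\quad(w\in\mathcal K^k),\qquad\text{where } Z=\Big(\frac{De^2}{4k^2}\Big)^k. \tag{6}$$

**Lemma 2.** *For each $\varepsilon>0$ and all large $n$, $\ \mathbb P(\Delta(\xi)>\varepsilon)\le e^{-cn}$.*

*Proof.* Put
$$N(t)=\frac1k\#\{i:\tau_i\le t\},\qquad S(t)=\sum_{i:\,\tau_i\le t}\xi_i .$$
Sorting by decreasing slope is sorting by increasing $\tau_i$, so $\Gamma_\xi(N(t))=S(t)$.

Each of $N(t)$, $S(t)$ and $\ell(\xi)$ is an average of $k$ independent copies of a fixed variable with an exponential moment. Their means are $t$, $\int_0^t\gamma'=\gamma(t)$ and $1$. Fix an integer $q$. By Chernoff's inequality, applied to each coordinate, they are all within $1/q$ of their means for $t=0,1/q,\dots,1$, outside an event of exponentially small probability.

Suppose this holds, and let $u\in[0,1]$. Since $N(0)=0$ almost surely and $N(1)=1$, there is $j$ with $N(j/q)\le u\le N((j+1)/q)$. Then $|u-j/q|\le2/q$. All slopes lie in $[-1,1]$ and $\gamma$ is Lipschitz, so
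$$|\Gamma_\xi(u)-S(j/q)|\le\sqrt2\,\big|S((j+1)/q)-S(j/q)\big|=O(1/q).$$
Also $|S(j/q)-\gamma(u)|=O(1/q)$. Thus $\Delta(\xi)=O(1/q)$, and it suffices to take $q$ large. ∎

The weight in (6) is that of $\nu$, but $\Gamma_\xi$ does not end exactly at $B$. A linear map close to the identity corrects this.

**Lemma 3.** *We have $\nu(\Sigma)=Ze^{o(n)}$. For each $\varepsilon>0$ and all large $n$, $\ \nu(\Delta>\varepsilon)\le Ze^{-cn}$.*

*Proof.* Let $\delta=n^{-1/3}$ and $I=[1-\delta,1+\delta]^2$. For $s=(s_1,s_2)\in I$, let $M_s$ be the linear map that multiplies $(1,1)$ by $s_1$ and $(1,-1)$ by $s_2$. We apply it to tuples entry by entry. It maps $\mathcal K$ onto itself and preserves the order of slopes, so $\Gamma_{M_sv}=M_s\Gamma_v$.

In the basis $(1,1),(1,-1)$, vectors of $\mathcal K$ have nonnegative coordinates, and by (1) the quadratic form $\rho^2$ has nonnegative coefficients. Hence $|\rho(M_sz)-\rho(z)|\le\delta\rho(z)$ on $\mathcal K$. For $v\in\Sigma$, the path $\Gamma_v$ stays in $T$, and $\ell(v)\le1+\lambda/2$ by Lemma 1. Therefore, uniformly in $s\in I$ and $v\in\Sigma$,
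$$\ell(M_sv)=\ell(v)+O(\delta),\qquad \Delta(M_sv)=\Delta(v)+O(\delta). \tag{7}$$

The map $(s,v)\mapsto w=M_sv$ from $I\times\Sigma$ to $\mathcal K^k$ is given by
$$w_1+\dots+w_k=(s_1+s_2,\ s_1-s_2),\qquad w_i=M_sv_i\quad(1\le i\le n).$$
So it is injective, with Jacobian $2(s_1s_2)^n$ in absolute value. For a Borel set $E\subset\Sigma$, let $\widehat E$ be the image of $I\times E$. By (6) and (7),
$$\mathbb P(\xi\in\widehat E)=\frac1Z\int_I\int_E2(s_1s_2)^n\,e^{2k(1-\ell(M_sv))}\,dv\,ds=8\delta^2e^{O(\delta n)}\,\frac{\nu(E)}Z .$$
Thus $\nu(E)=Ze^{o(n)}\,\mathbb P(\xi\in\widehat E)$, uniformly in $E$.

Take $E=\Sigma$. The set $\widehat\Sigma$ contains every $w\in\mathcal K^k$ whose sum is within $\delta$ of $B$. The sum of the $\xi_i$ has mean $\gamma(1)=B$ and variance $O(1/n)=o(\delta^2)$. So $\mathbb P(\xi\in\widehat\Sigma)\to1$ by Chebyshev's inequality, which proves the first claim.

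Now take $E=\{\Delta>\varepsilon\}$. By (7), $\widehat E\subset\{\Delta>\varepsilon/2\}$ for large $n$, and Lemma 2 gives the second claim. ∎

## 5. The rate and the limit shape

**Proof of (a) and (b).** We have $m=\lambda k+o(n)$ and $0\le A\le1$. The inequality $x\le e^{x-1}$ and Lemma 1 give, uniformly on $\Sigma$,
$$(A/a)^m\le e^{m(A/a-1)}=e^{\lambda k(A/a-1)+o(n)}\le e^{2k(1-\ell)+o(n)} .$$
That is,
$$\mu\le e^{o(n)}\nu. \tag{8}$$

In the other direction, let $0<\varepsilon<a/4$. On $\{\Delta\le\varepsilon\}$ we have $1-\ell\le\varepsilon$, and $A\ge a-4\varepsilon$ by (4). Hence
$$\mu(\Sigma)\ge(1-4\varepsilon/a)^m\,e^{-2k\varepsilon}\,\nu(\Delta\le\varepsilon). \tag{9}$$
By Lemma 3, both $\nu(\Sigma)$ and $\nu(\Delta\le\varepsilon)$ are $Ze^{o(n)}$. Since $\varepsilon$ is arbitrary, (8) and (9) give
$$\mu(\Sigma)=Ze^{o(n)}. \tag{10}$$

By (5), (8), (10) and Lemma 3, for every $\varepsilon>0$,
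$$\mathbb P_{n,m}\big(\|\Gamma-\gamma\|_\infty>\varepsilon\big)\le\frac{\mu(\Delta>\varepsilon)}{\mu(\Sigma)}\le e^{-cn+o(n)} .$$
This proves (b).

By (5), $Q_{n,m}=k^{-1}\binom{n+m}n a^m\mu(\Sigma)$. So (10) and Stirling's formula give, with $0^0=1$,
$$n^2\,Q_{n,m}^{1/n}\longrightarrow\frac{e^2}4\,\frac{(1+\lambda)^{1+\lambda}}{\lambda^\lambda}\,a^\lambda D. \tag{11}$$
For $\lambda=0$ the limit is $2e^2$. For $\lambda>0$, (2) shows that it equals
$$2e^2r^2\big((1+\lambda)\kappa\big)^{1+\lambda}=2e^2r^2(\coth r)^{2(1+\lambda)} .$$
This proves (a). ∎

**Proof of (c).** As in [9], we use monotonicity in $m$. Fix $\varepsilon\in(0,1)$. By (2), $a=\coth^2r-\kappa\to1$ as $r\to\infty$. Choose a finite parameter $\lambda'$ for which $a>1-\varepsilon$, and put $m'=\lfloor\lambda'n\rfloor$. Then $m'\le m$ for large $n$.

By (5), passing from $m'$ to $m$ reweights the law of the chain by $A^{m-m'}$, which is nondecreasing in $A$. Hence
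$$\frac{\mathbb P_{n,m}(A\le1-\varepsilon)}{\mathbb P_{n,m}(A>1-\varepsilon)}\le\frac{\mathbb P_{n,m'}(A\le1-\varepsilon)}{\mathbb P_{n,m'}(A>1-\varepsilon)} .$$
The right side tends to $0$ by (b) and (4). So $A\to1$ in probability under $\mathbb P_{n,m}$.

It follows that any fixed disc in $T$ has at least half its area under the chain, with probability tending to $1$. Given the chain, the other $m$ points are independent and uniform under it. Since $m\to\infty$, the disc contains one of them with probability tending to $1$. Applying this to three small discs near the corners of $T$ proves (c). ∎

## 6. The variational problem

**Proof of (d).** Let $F\in\mathcal F$, with right derivative $F'$ on $(0,2)$. In polar coordinates,
$$(1,F'(x))=g(x)\,\gamma'(t(x)).$$
Here $\int_0^2g=\ell(F)$. The function $t$ is nondecreasing with values in $[0,1]$, so $\int_0^2t'\le1$.

Both $g$ and $t$ are smooth functions of $F'$, so they are differentiable almost everywhere. Differentiating gives $(0,F'')=g'\gamma'+gt'\gamma''$. Taking the determinant with $(1,F')=g\gamma'$ gives
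$$|F''|=D\,g^2\,t'\qquad\text{almost everywhere.}$$
By Hölder's inequality,
$$L(F)^3=D\Big(\int_0^2g^{2/3}(t')^{1/3}\Big)^3\le D\Big(\int_0^2g\Big)^2\int_0^2t'\le D\,\ell(F)^2 .$$
For $F=H$ we have $\gamma(t(x))=(x,H(x))$, so $g=t'$ and $L(H)^3=D$.

Now use $x\le e^{x-1}$ and Lemma 1 once more:
$$\frac{A(F)^\lambda L(F)^3}{A(H)^\lambda L(H)^3}\le\Big(\frac{A(F)}a\Big)^\lambda\ell(F)^2\le\exp\Big(\lambda\Big(\frac{A(F)}a-1\Big)+2\big(\ell(F)-1\big)\Big)\le1 .$$
The last inequality is strict unless $F=H$. ∎

**Remark.** Since $a^\lambda D=\max_{\mathcal F}A^\lambda L^3$, formula (11) is the analogue for chains of the formula conjectured in [9, §1.4] for a general convex body. We do not address that conjecture.
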